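\documentclass[toc=bibliography]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\title{Enumeration of maps with tight boundaries and prescribed
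  separating girths, or how to go beyond pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bouttier, Guitter and Miermont found a product formula for planar
  bipartite maps with three tight boundaries. In that topology, the
  boundary lengths determine the length of the shortest cut between
  any two boundaries. With more boundaries, or with handles, they do
  not. We count maps of any genus, with any number of tight boundaries
  and arbitrary face degrees, in which all these pairwise separating
  girths are prescribed. The answer is a finite signed sum over stable
  graphs. It holds for every skew-supermodular system of lower bounds
  on cuts, and we show that this hypothesis cannot be dropped. For
  planar bipartite maps with a uniform bound, the sum reduces to a
  single residue. We deduce the limit law of the shortest
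  non-contractible cycle in a large planar quadrangulation with $n$
  boundaries. It is not a Rayleigh law for $n\geq 4$, which answers a
  question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

\paragraph{Context and motivations.}

A planar map with three boundaries is called a pair of pants, and a
boundary is called tight if no closed path homotopic to it is shorter
than its contour. Bouttier, Guitter and Miermont
proved~\cite[Theorem~1.1]{BGM22} that tight pairs of pants with inner
faces of even degrees, and with positive boundary lengths
$2a_1,2a_2,2a_3$ of even sum, have the generating function
\begin{equation}
  \label{eq:pants}
  R^{a_1+a_2+a_3}\,\frac{d\ln R}{dt},
\end{equation}
with $R$ as in~\eqref{eq:RS} below. In a pair of pants, a cycle that
separates two boundaries is homotopic to a boundary. The formula thus
counts maps while controlling all their bottlenecks. Its authors also
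showed that the shortest non-contractible cycle of a large random
quadrangulation with two or three boundaries has a Rayleigh limit law,
and asked whether this persists with four boundaries or
more~\cite[Sections~6.3 and~7]{BGM22}.

Maps with tight boundaries have since been counted in every topology
and for arbitrary face degrees. Their generating functions are
quasi-polynomial in the boundary lengths, up to a power of $R$, and
are coefficients of the invariants of topological
recursion~\cite{BGM24}. See~\cite{Eyn16} for this recursion
and~\cite{BoGM26} for a recent bijective proof. However, with four
boundaries or with a handle, tightness no longer rules out a short cut
in the middle of the map, and these series do not record such cuts.

Short cycles have been controlled in another line of work. Bernardi
and Fusy~\cite{BF12} and Bouttier and Guitter~\cite{BG14a} count
planar maps by girth, with a second bound for the cycles that separate
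two marked faces. The paper~\cite{BG14b} allows several boundaries,
with one bound common to all cycles, and Budd~\cite{Bud22} treats
contractible cycles in every genus. Bouttier, Guitter and
Manet~\cite[Proposition~3.18]{BGMa24} give a closed formula for planar
maps with prescribed even face degrees, again with a separate bound
for one pair of faces. To our knowledge, no earlier result prescribes
the bottlenecks between all pairs of boundaries. We do so here, in
every topology.

\paragraph{Overview.}

A \emph{map} of genus $g$ is a finite connected multigraph cellularly
embedded in the closed oriented surface of genus $g$. We consider maps
with $n$ distinct labeled faces $\partial_1,\ldots,\partial_n$, the
\emph{boundaries}. The other faces are \emph{inner}, and homotopy
refers to the surface punctured in each boundary. A map receives a
weight $t$ per vertex and $t_k$ per inner face of degree $k$, divided
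by the order of its automorphism group. We denote by $T^{(g)}_{\ell}$,
$\ell=(\ell_1,\ldots,\ell_n)$, the generating function of maps of
genus $g$ with tight boundaries of lengths $\ell_1,\ldots,\ell_n\geq1$.
The series $R$ and $S$ are defined by
\begin{equation}
  \label{eq:RS}
  R=t+\sum_{k\geq1}t_k\,[z^{-1}]\Big(z+S+\frac Rz\Big)^{k-1},\qquad
  S=\sum_{k\geq1}t_k\,[z^{0}]\Big(z+S+\frac Rz\Big)^{k-1}.
\end{equation}

A \emph{network} is a finite multigraph with positive integer
capacities on its edges and with $n$ distinct labeled nodes, the
\emph{terminals}. For a set $X$ of nodes, $\capa(X)$ is the total
capacity of the edges having exactly one end in $X$. For a nonempty
proper subset $I$ of $[n]=\{1,\ldots,n\}$, we let $f(I)$ be the
minimum of $\capa(X)$ over the sets $X$ that contain the terminals in
$I$ and no others. We call $f$ the \emph{cut function}, and set
\begin{equation}
  \lambda_{ij}=\min\{f(I): i\in I,\ j\notin I\}.
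\end{equation}
A map $M$ defines a network, namely its dual graph with unit
capacities and with the boundaries as terminals. Its cut function is
denoted $f_M$, and $\lambda_{ij}$ is the \emph{separating girth} of
$\partial_i$ and $\partial_j$. In the planar case, this is the length
of the shortest cycle separating these two faces. In general, it is
the least total length of a system of cycles separating them. For a
function $\Phi$ of the cut function, we write $T^{(g)}_\ell[\Phi]$ for
the generating function in which each map gets the extra weight
$\Phi(f_M)$. A condition placed in the brackets stands for its
indicator.

A \emph{requirement} is a function $b$ from the nonempty proper
subsets of $[n]$ to the nonnegative integers, with $b(I)=b(I^c)$. Two
subsets $I,J$ \emph{cross} if $I\cap J$, $I\setminus J$,
$J\setminus I$ and $(I\cup J)^c$ are all nonempty. We say that $b$ is
\emph{skew-supermodular} if
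\begin{equation}
  \label{eq:skew}
  b(I)+b(J)\leq\max\big\{b(I\cap J)+b(I\cup J),\
  b(I\setminus J)+b(J\setminus I)\big\}
\end{equation}
whenever $I,J$ cross and $b(I),b(J)>0$. This notion comes from network
design, see for instance~\cite{Jai01}. It is satisfied, with arbitrary
values, by any requirement whose support contains no two crossing
sets. More importantly, for \emph{any} symmetric array $(r_{ij})$ of
nonnegative integers, the conditions $\lambda_{ij}\geq r_{ij}$ amount
to $f\geq b$ with
\begin{equation}
  \label{eq:pairwise}
  b(I)=\max\{r_{ij}: i\in I,\ j\notin I\},
\end{equation}
and this $b$ is skew-supermodular (Lemma~\ref{lem:pairwise}).

A \emph{stable graph} of type $(g,n)$ is a connected multigraph $G$
with $n$ labeled legs and with an integer $g_v\geq0$ at each vertex
$v$. It is required that $2g_v-2+\deg v>0$ for all $v$, legs being
counted in the degree, and that $\sum_v g_v$ plus the first Betti
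number of $G$ equals $g$. Automorphisms act on half-edges and fix the
legs. Give the length $\ell_i$ to the leg $i$ and a length $k_e\geq1$
to each edge $e$, and let $k(v)$ be the list of the lengths of the
half-edges and legs at $v$. Placing a terminal at the free end of each
leg, and using lengths as capacities, we get a network. For
$E'\subset E(G)$, let $f_{G/E'}$ be the cut function of this network
after contraction of the edges of $E'$. We set
\begin{equation}
  \label{eq:mu}
  \mu_b(G,k)=\sum_{E'\subset E(G)}(-1)^{|E'|}\,\one[f_{G/E'}\geq b].
\end{equation}
Our main result is the following.

\begin{thm}
  \label{thm:main}
  Let $n\geq2$ and $2g-2+n>0$, let $\ell_1,\ldots,\ell_n\geq1$, and
  let $b$ be a skew-supermodular requirement. The generating function
  of maps of genus $g$ with tight boundaries of lengths
  $\ell_1,\ldots,\ell_n$ and with $f_M\geq b$ is
  \begin{equation}
    \label{eq:main}
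    T^{(g)}_\ell[f\geq b]=\sum_{G}\frac1{|\Aut G|}
    \sum_{k\in\Z_{>0}^{E(G)}}\mu_b(G,k)
    \prod_{e}k_eR^{-k_e}\prod_v T^{(g_v)}_{k(v)},
  \end{equation}
  where $G$ runs over the stable graphs of type $(g,n)$. The sum is
  finite, since $\mu_b(G,k)=0$ as soon as some $k_e$ is at least
  $\max b$.
\end{thm}

Taking finite differences in the $r_{ij}$, we obtain the generating
function of maps in which all the $\lambda_{ij}$ take prescribed
values. In the planar case, the formula simplifies.

\begin{cor}
  \label{cor:planar}
  Let $n\geq3$, and assume that $\ell_i\geq r_{ij}$ for all $i\neq j$
  (otherwise no map satisfies the conditions). Then
  \begin{equation}
    \label{eq:planar}
    T^{(0)}_\ell[\lambda_{ij}\geq r_{ij}\text{ for all }i\neq j]
    =\sum_G\ \sum_{1\leq k_e<r_e}\ \prod_e\big(-k_eR^{-k_e}\big)
    \prod_vT^{(0)}_{k(v)}.
  \end{equation}
  Here $G$ runs over the trees with $n$ labeled legs and all degrees
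  at least $3$, and $r_e$ is the largest $r_{ij}$ such that the edge
  $e$ separates the legs $i$ and $j$.
\end{cor}

For planar bipartite maps and a uniform bound, the sum can be
performed. Suppose that $t_k=0$ for odd $k$. Then $S=0$ and $Z(R)=0$,
where
\begin{equation}
  Z(y)=y-t-\sum_{k\geq1}\binom{2k-1}{k}t_{2k}\,y^k.
\end{equation}
Let $\mathsf P_m$ be the Legendre polynomial of degree $m$. For
integers $1\leq s\leq a$, define the polynomial $\chi_{s,a}$ and the
formal power series $Z_s$ in $u-1$ by
\begin{align}
  \label{eq:chi}
  \chi_{s,a}(u)&=\sum_{L=s}^a
  \frac{(-1)^{a-L}\,(a+L-1)!}{(a-L)!\,(L-s)!\,(L+s-1)!}\,u^L,\\
  \label{eq:Zs}
  Z_s(u)&=R\int_1^u\mathsf P_{s-1}\Big(\frac{2y}u-1\Big)Z'(Ry)\,dy.
\end{align}

\begin{thm}
  \label{thm:closed}
  Let $n\geq3$ and let $a_1,\ldots,a_n\geq s\geq1$ be integers. The
  generating function of planar bipartite maps with tight boundaries
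  of lengths $2a_1,\ldots,2a_n$, in which no cycle shorter than $2s$
  separates two boundaries, is
  \begin{equation}
    \label{eq:closed}
    R^{a_1+\cdots+a_n}\,(n-3)!\,\Res_{u=1}
    \frac{\chi_{s,a_1}(u)\cdots\chi_{s,a_n}(u)}{Z_s(u)^{n-2}}\,\frac{du}u.
  \end{equation}
\end{thm}

Write $R'=dR/dt$. Since $\chi_{s,a}(1)=1$ and $Z_s'(1)=R/R'$, the case
$n=3$ is~\eqref{eq:pants}. For $n=4$, we find
\begin{equation}
  R^{a_1+\cdots+a_4}\left[\big(a_1^2+\cdots+a_4^2-1-3s(s-1)\big)
  \Big(\frac{R'}R\Big)^2+\frac{R''}R\right].
\end{equation}
Theorem~\ref{thm:closed} settles the question recalled above. We show
in Theorem~\ref{thm:limit} that, with $n$ boundaries, the Rayleigh
tail gets multiplied by an explicit polynomial whose degree in the
squared length is exactly $n-3$.

One would like~\eqref{eq:main} to hold for every requirement. This is
false: Proposition~\ref{prop:sharp} exhibits a family of requirements,
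in the first nontrivial planar topology, for which~\eqref{eq:main}
holds if and only if~\eqref{eq:skew} does.

Our proof is only partly bijective, and it takes as input the
unconstrained series and the trumpet decomposition of~\cite{BGM24}.
The idea is that maps and stable graphs are the Feynman diagrams of
two models with the same moments. We show that the moments determine
the joint statistics of any non-crossing family of cuts, and an
inclusion--exclusion principle reduces the condition $f\geq b$ to such
families. Several ingredients have precedents. Contracting one side of
a minimal cut goes back to Gomory and Hu~\cite{GH61}. Orthogonal
projections on polynomials of bounded degree are used to define
$k$-particle irreducibility in quantum field theory, see~\cite{CD79}
and, for a related approach, \cite{CFR85}. Taking traces as new
variables is the collective field method~\cite{JS80}. Finally, the
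weights in~\eqref{eq:main} are discrete analogs of those in
Mirzakhani's integration formula~\cite{Mir07} and in its tight version
by Budd and Lions~\cite{BL25}.

\paragraph{Outline.}
Section~\ref{sec:cuts} gathers the facts we need about cuts, including
the inclusion--exclusion principle. Section~\ref{sec:diagrams} relates
minimal cuts in diagrams to orthogonal projections.
Section~\ref{sec:transfer} compares the two models, proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:planar}, and discusses
the hypothesis~\eqref{eq:skew}. Theorem~\ref{thm:closed} is proved in
Section~\ref{sec:closed} and applied to random quadrangulations in
Section~\ref{sec:limit}. Section~\ref{sec:conc} lists open questions,
and Appendix~\ref{app:poly} checks some identities on orthogonal
polynomials.

\section{Basic properties of cuts}
\label{sec:cuts}

In any network, inspecting each edge gives the submodular inequality
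\begin{equation}
  \label{eq:submod}
  \capa(X)+\capa(Y)\geq\capa(X\cap Y)+\capa(X\cup Y).
\end{equation}
Apply it to optimal sets, and recall that $f(J)=f(J^c)$. We get, for
crossing $I,J$,
\begin{equation}
  \label{eq:fsub}
  f(I)+f(J)\geq\max\big\{f(I\cap J)+f(I\cup J),\
  f(I\setminus J)+f(J\setminus I)\big\}.
\end{equation}

\subsection{Uncrossing}

We start with a classical observation.

\begin{lem}
  \label{lem:pairwise}
  The requirement~\eqref{eq:pairwise} is skew-supermodular.
\end{lem}

\begin{proof}
  Both sides of~\eqref{eq:skew} are unchanged when $I$ or $J$ is
  replaced by its complement. So we may assume that $I\cap J$ has the
  smallest value of $b$ among the four sets $I\cap J$, $I\setminus J$,
  $J\setminus I$, $(I\cup J)^c$. A pair separated by $I$ is separated
  by $I\cap J$ or by $I\setminus J$. Hence $b(I)\leq b(I\setminus J)$,
  and likewise $b(J)\leq b(J\setminus I)$.
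\end{proof}

A \emph{split} is a partition $\{I,I^c\}$ of $[n]$ into two nonempty
\emph{sides}. We denote a split by either of its sides. A family of
splits is \emph{cross-free} if no two of them cross. For a requirement
$b$, let
\begin{equation}
  \label{eq:Psi}
  \Psi_b(f)=\sum_{\CC\text{ cross-free}}(-1)^{|\CC|}
  \prod_{I\in\CC}\one[f(I)<b(I)],
\end{equation}
where the empty family is included.

\begin{prop}
  \label{prop:uncross}
  If $b$ is skew-supermodular, then $\Psi_b(f)=\one[f\geq b]$ for
  every cut function $f$.
\end{prop}

\begin{proof}
  Let $\delta=b-f$, and call $I$ \emph{violated} if $\delta(I)>0$. If
  nothing is violated, both sides equal $1$. Otherwise, fix a set $J$
  maximizing $\delta$. Let $\VV$ be a family of violated splits which
  contains all those that do not cross $J$. We claim that the sum of
  $(-1)^{|\CC|}$ over the cross-free families $\CC\subset\VV$
  vanishes. The proposition follows by taking for $\VV$ all the
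  violated splits.

  We use induction on the number of splits of $\VV$ that cross $J$. If
  there are none, adding or removing $J$ is a sign-reversing
  involution. Otherwise, among all the sides of these splits, choose
  one, $I$, which is minimal for inclusion. We have $b(I),b(J)>0$.
  By~\eqref{eq:skew} and~\eqref{eq:fsub}, the sum
  $\delta(I)+\delta(J)$ is at most $\delta(I\cap J)+\delta(I\cup J)$
  or at most $\delta(I\setminus J)+\delta(J\setminus I)$. As
  $\delta(J)$ is maximal, one of the sets $I\cap J$ and
  $I\setminus J$, call it $I'$, satisfies
  $\delta(I')\geq\delta(I)>0$. It crosses neither $I$ nor $J$, so it
  belongs to $\VV$.

  Consider a split of $\VV$, other than $I$, that does not cross $I$.
  It has a side $K$ with $K\subset I^c$ or $K\subsetneq I$. In the
  first case, $K$ is disjoint from $I'$. In the second case, $K$ does
  not cross $J$, by minimality of $I$. The sets $J\setminus K$ and
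  $(J\cup K)^c$ are nonempty because $I$ crosses $J$. Therefore
  $K\subset I\cap J$ or $K\subset I\setminus J$. In all cases, $K$
  does not cross $I'$.

  Adding or removing $I'$ is thus a sign-reversing involution on the
  cross-free families $\CC\subset\VV$ that contain $I$. The remaining
  families are those of $\VV\setminus\{I\}$, to which the induction
  hypothesis applies.
\end{proof}

\subsection{Trumpets}

A boundary is \emph{rooted} if one of its corners is marked. A
\emph{trumpet} is a planar map with two boundaries. One is rooted, and
the other, the \emph{mouthpiece}, has a contour which is the unique
shortest closed path in its homotopy class. We use the following
results.

\begin{thm}[{\cite[Lemma~2.1, Theorem~2.2, Proposition~2.4,
    Remark~2.10]{BGM24}}]
  \label{thm:trumpet}
  The contour of a mouthpiece is simple. Let $n\geq1$ and
  $(g,n)\neq(0,1)$, and let $M_0$ be a map of genus $g$ with $n$
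  rooted tight boundaries. Glue into each boundary, with a canonical
  alignment, a trumpet whose mouthpiece has the same length. This
  gives each map $M$ of genus $g$ with $n$ rooted boundaries exactly
  once. Trumpets with a rooted boundary of length $L$ and a mouthpiece
  of length $\ell$, with no weight for the vertices of the mouthpiece,
  have the generating function
  \[
    A_{L,\ell}=[z^\ell](z+S+R/z)^L.
  \]
  Finally, $\ell\ell'\,T^{(0)}_{\ell,\ell'}=\ell R^\ell\,\one[\ell=\ell']$.
\end{thm}

\begin{lem}
  \label{lem:trumpet}
  In this decomposition, $f_M=f_{M_0}$.
\end{lem}

\begin{proof}
  Let $X_i$ be the set of faces of $M$ that come from the $i$-th
  trumpet, so that $\partial_i\in X_i$. Then $f_{M_0}(I)$ is the same
  minimum as $f_M(I)$, restricted to the sets $X$ that contain or
  avoid each $X_i$. Take $X$ attaining $f_M(I)$. It suffices to show
  that we may add $X_i$ to $X$ for $i\in I$ without increasing
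  $\capa(X)$. The case $i\notin I$ then follows by complementation.

  In the $i$-th trumpet, let $e$ be the number of edges between
  $X_i\cap X$ and $X_i\setminus X$. Let $m$ be the number of edges of
  the mouthpiece incident to $X_i\setminus X$, and $\ell_i$ the length
  of the mouthpiece. The set $X_i\cap X$ is bounded in the trumpet by
  $e+\ell_i-m$ edges. By planarity, these edges contain a cycle that
  separates the two boundaries, and this cycle has length at least
  $\ell_i$. Hence $e\geq m$. Adding $X_i\setminus X$ to $X$ removes
  $e$ edges from the cut and adds at most $m$.
\end{proof}

Let $F^{(g)}_{L_1,\ldots,L_n}[\Phi]$ be the analog of
$T^{(g)}_\ell[\Phi]$ for rooted boundaries of lengths $L_1,\ldots,L_n$
that need not be tight. We omit the brackets when $\Phi=1$. For
$(g,n)\neq(0,1)$, we have shown that
\begin{equation}
  \label{eq:FT}
  F^{(g)}_{L_1,\ldots,L_n}[\Phi]=\sum_{\ell_1,\ldots,\ell_n\geq1}\
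  \prod_{i=1}^n\ell_iA_{L_i,\ell_i}\cdot T^{(g)}_\ell[\Phi].
\end{equation}
The matrix $(A_{L,\ell})_{L,\ell\geq1}$ is unitriangular.

\section{Cutting a diagram along a minimal cut}
\label{sec:diagrams}

The argument of this section will be used twice, once for maps and
once for stable graphs. We therefore begin with a common framework.

\subsection{Gluing rules and diagrams}

We work over the integral domain $\K=\Q(t)((\hbar))[[t_1,t_2,\ldots]]$,
in which $R$ is invertible. Let $\PP=\K[x_1,x_2,\ldots]$, graded by
$\deg x_k=k$, and let $\PP_{\leq k}$ be the submodule of polynomials
of degree at most $k$. It is free of finite rank.

A \emph{gluing rule} equips each variable $x_k$ with \emph{ports},
whose positive integer capacities add up to $k$. The ports of a
monomial $H$ are those of all its factors. Given a partial matching
$\pi$ of these ports, in which matched ports have equal capacities,
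the rule provides a weight $w(\pi)\in\K$ and a monomial $H_\pi$ whose
ports are the unmatched ports of $H$. We consider two rules.
\begin{itemize}
\item \emph{The polygon rule.} The variable $x_k$ is an oriented
  $k$-gon, whose sides are ports of capacity $1$. Gluing the matched
  sides gives an oriented surface. If its boundary components have
  $k_1,k_2,\ldots$ sides, then $H_\pi=x_{k_1}x_{k_2}\cdots$. The weight
  $w(\pi)$ has a factor $\hbar$ per matched pair and a factor
  $t/\hbar$ per vertex interior to the surface.
\item \emph{The point rule.} The variable $x_k$ has a single port, of
  capacity $k$. The monomial $H_\pi$ is the product of the unmatched
  variables. The weight $w(\pi)$ has a factor $c_k:=kR^k$ per matched
  pair of capacity $k$.
\end{itemize}
Under both rules, gluing can be done in stages. Namely, if $\pi'$
matches ports of $H_\pi K$ for some monomial $K$, then the matching
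$\pi\cup\pi'$ of the ports of $HK$ has weight $w(\pi)w(\pi')$. For
polygons, this is because a vertex on the boundary of the partial
gluing behaves as a single corner in later gluings.

A \emph{model} consists of one of these rules and of a
\emph{potential} $V=\sum_KV_KK$, a formal sum over nonconstant
monomials. With the polygon rule, we take
\begin{equation}
  \label{eq:Vpol}
  V=\hbar^{-1}\sum_{k\geq1}\frac{t_k}k\,x_k.
\end{equation}
With the point rule, $V$ will be a power series in $\hbar$ with no
constant term, whose coefficients are polynomials in the $x_k$ over
$\Q(t)[[t_1,t_2,\ldots]]$. All sums below then make sense, order by
order in the $t_k$ in the first case, and in $\hbar$ in the second.

Let $H_1,\ldots,H_n$ be monomials. A \emph{diagram} with these
terminals consists of a list $K_1,\ldots,K_m$ of monomials, $m\geq0$,
called the inner nodes, and of a perfect matching $\pi$ of the ports
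of $H_1\cdots H_nK_1\cdots K_m$. It defines a network with one node
for each $H_i$ and each $K_j$, and one edge for each matched pair. We
require that every connected component contains a terminal. The weight
of the diagram is $w(\pi)V_{K_1}\cdots V_{K_m}/m!$. For a function
$\Phi$ of the cut function, set
\begin{equation}
  \langle H_1,\ldots,H_n;\Phi\rangle=
  \sum_{\DD}\mathrm{weight}(\DD)\,\Phi(f_\DD),
\end{equation}
and extend this to $\PP^n$ by multilinearity. We omit $\Phi$ when it
equals $1$, and we add a superscript $c$ when the sum is restricted to
diagrams with a connected network.

We will often \emph{merge} terminals. Suppose that $\Phi$ depends only
on the values of $f$ on sets that contain or avoid a given
$I\subset[n]$. Then $\langle P_1,\ldots,P_n;\Phi\rangle$ is unchanged
if the terminals $P_i$, $i\in I$, are replaced by the single terminal
$\prod_{i\in I}P_i$. Indeed, the same matchings occur with the same
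weights. In particular,
$\langle P_1,\ldots,P_n\rangle=\langle P_1\cdots P_n\rangle$.

\subsection{Bulbs}

We now show that a bound on the minimal cut around one terminal can be
imposed by changing this terminal.

\begin{prop}
  \label{prop:proj}
  In each model, there are linear maps $\Pi_k:\PP\to\PP_{\leq k}$,
  $k\geq0$, which do not increase degrees, such that
  \begin{equation}
    \label{eq:proj}
    \langle \Pi_kP,P_2,\ldots,P_n;\Phi\rangle=
    \big\langle P,P_2,\ldots,P_n;\Phi\cdot\one[f(\{1\})\leq k]\big\rangle
  \end{equation}
  for all $n\geq2$, all $P,P_2,\ldots,P_n\in\PP$ and all $\Phi$.
  Moreover,
  \begin{equation}
    \label{eq:orth}
    \langle(\Pi_kP)\,Q\rangle=\langle PQ\rangle
    \qquad\text{for all }Q\in\PP_{\leq k}.
  \end{equation}
\end{prop}

\begin{proof}
  Consider a monomial $H$, a list $K_1,\ldots,K_m$ of monomials, and a
  partial matching $\pi$ of the ports of $HK_1\cdots K_m$. Let $X$ be
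  the set of these $m+1$ nodes, and regard the unmatched ports as
  edges leaving $X$. We call these data a \emph{bulb} on $H$ if
  \begin{equation}
    \label{eq:bulb}
    \capa(Y)>\capa(X)\qquad\text{for all }Y\subsetneq X
    \text{ containing the node }H.
  \end{equation}
  Its weight is $w(\pi)V_{K_1}\cdots V_{K_m}/m!$, and its
  \emph{output} is the monomial $(HK_1\cdots K_m)_\pi$, of degree
  $\capa(X)$. Let $\Theta H$ be the weighted sum of the outputs of all
  bulbs on $H$, and let $\Theta_jH$ be its homogeneous part of degree
  $j$. Taking $Y=\{H\}$ in~\eqref{eq:bulb} shows that every output has
  degree less than $\deg H$, except when $m=0$ and $\pi$ is empty. So
  $\Theta H$ is $H$ plus terms of lower degree, and the linear map
  $\Theta$ is invertible on each $\PP_{\leq d}$.

  Write $\Phi_j=\Phi\cdot\one[f(\{1\})=j]$. We claim that
  \begin{equation}
    \label{eq:bij}
    \langle P,P_2,\ldots,P_n;\Phi_j\rangle=
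    \langle\Theta_jP,P_2,\ldots,P_n;\Phi_j\rangle.
  \end{equation}
  We may assume that the terminals are monomials. Let $\DD$ be a
  diagram with $f_\DD(\{1\})=j$. By~\eqref{eq:submod}, the sets of
  nodes attaining $f_\DD(\{1\})$ are closed under intersection, so
  there is a smallest one, $X$. The nodes of $X$, with the pairs
  matched inside $X$, form a bulb whose output has degree $j$.
  Replacing $X$ by this output gives a diagram $\DD'$ with
  $f_{\DD'}(\{1\})=j$.

  Conversely, take a bulb with node set $X$ and output of degree $j$,
  and a diagram $\DD'$ having this output as first terminal, with
  $f_{\DD'}(\{1\})=j$. Substitute the bulb for the terminal, and call
  the result $\DD$. Let $Y$ be any set of nodes of $\DD$ that contains
  the first terminal. By~\eqref{eq:submod} and~\eqref{eq:bulb},
  \begin{equation}
    \label{eq:absorb}
    \capa(Y)-\capa(Y\cup X)\geq\capa(Y\cap X)-\capa(X)\geq0,
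  \end{equation}
  and the last inequality is strict unless $Y\supset X$. This has
  three consequences. First, $f_\DD(I)=f_{\DD'}(I)$ when $1\in I$,
  hence for all $I$ by symmetry. Second, $X$ is the smallest set
  attaining $f_\DD(\{1\})$. Third, every component of $\DD$ contains a
  terminal. Indeed, the complement $Y$ of a component without
  terminals would have $\capa(Y)=0$, hence would contain $X$, and this
  component would already be present in $\DD'$.

  The two constructions are thus inverse to each other, up to the way
  the inner nodes of the bulb and of $\DD'$ are shuffled in the list
  of $\DD$. The shuffles are accounted for by the factorials in the
  weights. Since gluing can be done in stages, weights multiply,
  and~\eqref{eq:bij} follows.

  Now set $\Pi_k=\Theta^{-1}(\Theta_0+\cdots+\Theta_k)$. This map takes
  values in $\PP_{\leq k}$ and does not increase degrees. We have
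  $\Theta_j\Pi_k=\Theta_j$ for $j\leq k$, and $\Theta_j\Pi_k=0$ for
  $j>k$. Applying~\eqref{eq:bij} to $\Pi_kP$ and to $P$, and summing
  over $j$, gives~\eqref{eq:proj}. For~\eqref{eq:orth}, take $n=2$,
  $P_2=Q$ and $\Phi=1$. The condition $f(\{1\})\leq k$ then always
  holds, since $f(\{1\})=f(\{2\})\leq\deg Q$.
\end{proof}

\section{From maps to stable graphs}
\label{sec:transfer}

In this section we prove Theorem~\ref{thm:main}. We construct a point
model with the same moments as the polygon model, and use
Proposition~\ref{prop:proj} to transfer cut statistics from one to the
other.

\subsection{Two models with the same moments}

In the polygon model, a connected diagram with terminals
$x_{L_1},\ldots,x_{L_n}$ is a map with $n$ rooted boundaries, whose
inner faces are labeled and rooted. The factors $1/m!$ and $1/k$
cancel these decorations of the inner faces. The network is the dual
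graph, and by Euler's relation the power of $\hbar$ is $2g-2+n$. Hence
\[
  \langle x_{L_1},\ldots,x_{L_n};\Phi\rangle^c_\pol
  =\sum_{g\geq0}\hbar^{2g-2+n}F^{(g)}_{L_1,\ldots,L_n}[\Phi].
\]
Define $q_1,q_2,\ldots\in\PP$ by the triangular system
\begin{equation}
  \label{eq:q}
  x_L=\hbar^{-1}F^{(0)}_L+\sum_{\ell=1}^LA_{L,\ell}\,q_\ell.
\end{equation}
The algebra morphism $\iota:x_\ell\mapsto q_\ell$ maps each
$\PP_{\leq k}$ bijectively onto itself. A constant terminal has no
ports, so it contributes to no connected diagram when $n\geq2$.
Inverting~\eqref{eq:FT}, we therefore get
\begin{equation}
  \label{eq:polconn}
  \langle q_{\ell_1},\ldots,q_{\ell_n};\Phi\rangle^c_\pol
  =\ell_1\cdots\ell_n\sum_{g:\,(g,n)\neq(0,1)}
  \hbar^{2g-2+n}\,T^{(g)}_\ell[\Phi].
\end{equation}

To define the point model, fix an integer $\Lambda\geq1$ and set
\[
  U=\sum_{\substack{g\geq0,\ m\geq1\\2g-2+m>0}}\frac{\hbar^{2g-2+m}}{m!}
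  \sum_{1\leq k_1,\ldots,k_m\leq\Lambda}T^{(g)}_{k_1,\ldots,k_m}
  \prod_{i=1}^mR^{-k_i}x_{k_i},\qquad
  \Delta=\frac12\sum_{k=1}^\Lambda c_k\frac{\partial^2}{\partial x_k^2}.
\]
We take for $V$ the series $\ln(e^{-\Delta}e^U)$, deprived of its terms
that do not involve the $x_k$. By Wick's theorem and the exponential
formula, $V$ is a sum over connected graphs with the usual symmetry
factors. The vertices carry the weights given by $U$, an edge of
length $k$ has weight $-c_k$, and an unpaired half-edge of length $k$
has weight $x_k$. Each vertex brings a positive power of $\hbar$, so
$V$ is of the form required in Section~\ref{sec:diagrams}.

Take a connected diagram with terminals $x_{\ell_1},\ldots,x_{\ell_n}$,
where all $\ell_i\leq\Lambda$, and expand each inner node into such a
graph. If there is at least one inner node, the result is a stable
graph $G$ with edge lengths $k_e\leq\Lambda$, together with the set
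$E'$ of the edges that come from the inner nodes. The network of the
diagram is $G/E'$. An edge $e$ contributes
$\pm c_{k_e}R^{-2k_e}=\pm k_eR^{-k_e}$, with the minus sign when
$e\in E'$. The leg $i$ contributes $c_{\ell_i}R^{-\ell_i}=\ell_i$. The
exponents $2g_v-2+\deg v$ add up to $2g-2+n$. Thus, for $2g-2+n>0$,
\begin{multline}
  \label{eq:ptconn}
  [\hbar^{2g-2+n}]\langle x_{\ell_1},\ldots,x_{\ell_n};\Phi\rangle^c_\pt\\
  =\ell_1\cdots\ell_n\sum_G\frac1{|\Aut G|}\sum_{1\leq k_e\leq\Lambda}\
  \sum_{E'\subset E(G)}(-1)^{|E'|}\Phi(f_{G/E'})
  \prod_ek_eR^{-k_e}\prod_vT^{(g_v)}_{k(v)}.
\end{multline}
The only other connected diagram consists of two terminals matched
together. It has weight $c_{\ell_1}\one[\ell_1=\ell_2]$.

\begin{lem}
  \label{lem:moments}
  For $P\in\K[x_1,\ldots,x_\Lambda]$, we have
  $\langle P\rangle_\pt=\langle\iota P\rangle_\pol$. For
  $P\in\PP_{\leq\Lambda}$ and $k\leq\Lambda$, we have
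  $\iota\,\Pi_k^\pt P=\Pi_k^\pol\,\iota P$.
\end{lem}

\begin{proof}
  For $\Phi=1$, the sum over $E'$ in~\eqref{eq:ptconn} vanishes unless
  $G$ has no edge. What remains agrees with~\eqref{eq:polconn}, and so
  does the term $(g,n)=(0,2)$, by Theorem~\ref{thm:trumpet}. In both
  models, $\langle P_1\cdots P_n\rangle$ is the sum over the
  partitions of $[n]$ of the products of the connected sums. This
  proves the first claim.

  The bilinear form $\langle PQ\rangle_\pt$ is nondegenerate on
  $\PP_{\leq k}$. Indeed, at $\hbar=0$ it is the Gaussian form with
  variances $c_j\neq0$, and products of Hermite polynomials form an
  orthogonal basis with nonzero norms. Now $\Pi^\pt_kP$ and
  $\iota^{-1}\Pi_k^\pol\iota P$ both lie in $\PP_{\leq k}$.
  By~\eqref{eq:orth} and the first claim, both have the same pairing
  as $P$ with every $Q\in\PP_{\leq k}$. Hence they are equal.
\end{proof}

\subsection{Transfer of cross-free statistics}

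\begin{prop}
  \label{prop:transfer}
  Let $\CC$ be a cross-free family of splits of $[n]$, and let $\Phi$
  depend only on the values $f(I)$, $I\in\CC$. If
  $P_1,\ldots,P_n\in\PP$ have degrees adding up to at most $\Lambda$,
  then
  \begin{equation}
    \label{eq:transfer}
    \langle P_1,\ldots,P_n;\Phi\rangle_\pt=
    \langle\iota P_1,\ldots,\iota P_n;\Phi\rangle_\pol,
  \end{equation}
  and the same holds for the connected sums.
\end{prop}

\begin{proof}
  The values of $f$ are at most $\Lambda$. By linearity, we may thus
  take $\Phi=\prod_{I\in\CC}\one[f(I)\leq k_I]$ with
  $0\leq k_I\leq\Lambda$. We prove~\eqref{eq:transfer} by induction on
  $|\CC|$. If $\CC$ is empty, merge all terminals and apply
  Lemma~\ref{lem:moments}.

  Otherwise, choose among the sides of the splits of $\CC$ one, $I$,
  which is minimal for inclusion. As $\CC$ is cross-free, $I$ is
  contained in a side of each split of $\CC$. So we may merge the
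  terminals of $I$ into the single terminal $P_I=\prod_{i\in I}P_i$ in
  the point model, and $\iota P_I$ in the polygon model. By
  Proposition~\ref{prop:proj}, we may then delete the factor
  $\one[f(I)\leq k_I]$, provided we replace these terminals by
  $\Pi^\pt_{k_I}P_I$ and $\Pi^\pol_{k_I}\iota P_I$ respectively. By
  Lemma~\ref{lem:moments}, the second is the image of the first under
  $\iota$. The total degree has not increased, and the remaining
  splits form a smaller cross-free family on the new set of terminals.
  This completes the induction.

  For the connected sums, choose one side $I$ of each split of $\CC$
  and an indeterminate $y_I$. For a nonempty $B\subset[n]$, consider
  the diagrams with terminals $(P_i)_{i\in B}$, with the extra weight
  $\prod_{I\in\CC}y_I^{f(I\cap B)}$, where $f(\emptyset)=f(B)=0$. The
  sets $I\cap B$ do not cross in $B$. By~\eqref{eq:transfer}, the
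  total weight is therefore the same in the two models. The extra
  weight is multiplicative over connected components, so this total is
  the sum over the partitions of $B$ of the products of the connected
  sums. By induction on $|B|$, the connected sums agree. It remains to
  take $B=[n]$ and to extract coefficients in the $y_I$.
\end{proof}

\subsection{Enumerative consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $k_e\geq\max b$. A cut that uses $e$ cannot violate
  $b$, so contracting $e$ has no effect on the condition $f\geq b$.
  The terms of~\eqref{eq:mu} then cancel in pairs, and $\mu_b(G,k)=0$.

  Choose $\Lambda\geq\max(\ell_1+\cdots+\ell_n,\max b)$.
  Proposition~\ref{prop:transfer} applies to each term
  of~\eqref{eq:Psi}, and gives
  \begin{equation}
    \label{eq:Psitransfer}
    \langle q_{\ell_1},\ldots,q_{\ell_n};\Psi_b\rangle^c_\pol=
    \langle x_{\ell_1},\ldots,x_{\ell_n};\Psi_b\rangle^c_\pt.
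  \end{equation}
  By Proposition~\ref{prop:uncross}, we may replace $\Psi_b$ by
  $\one[f\geq b]$ on both sides. Extracting the coefficient of
  $\hbar^{2g-2+n}$ with~\eqref{eq:polconn} and~\eqref{eq:ptconn}
  yields~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
  A stable graph of genus $0$ is a tree with no nontrivial
  automorphism. In the tree $G/E'$, the number $\lambda_{ij}$ is the
  smallest length along the path from $i$ to $j$. The legs are long
  enough by assumption. So the conditions $\lambda_{ij}\geq r_{ij}$
  hold if and only if $k_e\geq r_e$ for all $e\notin E'$. Hence
  $\mu_b(G,k)=\prod_e(\one[k_e\geq r_e]-1)$.
\end{proof}

As an example in positive genus, take $(g,n)=(1,2)$ and
$r\leq\min(\ell_1,\ell_2)$. Only two graphs contribute: the one with
no edge, and the one where two parallel edges separate the legs. We
get
\begin{equation}
  \label{eq:torus}
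  T^{(1)}_{\ell_1,\ell_2}[\lambda_{12}\geq r]=T^{(1)}_{\ell_1,\ell_2}
  -\frac12\sum_{k+k'<r}kk'R^{-k-k'}\,
  T^{(0)}_{\ell_1,k,k'}T^{(0)}_{\ell_2,k,k'}.
\end{equation}
If the inner faces have even degrees and $\ell_1,\ell_2$ and $r=2s$
are even, then by~\eqref{eq:pants} the subtracted term is
$\frac1{12}s(s-1)(2s^2-2s-1)\,R^{(\ell_1+\ell_2)/2}(R'/R)^2$.

\begin{rem}
  For $t=1$ and $t_k=0$, the $T^{(g)}_\ell$ are Norbury's lattice
  counts~\cite{Nor10}. By duality, Theorem~\ref{thm:main} then counts
  the maps of genus $g$ with no face of degree one, with $n$ labeled
  vertices of given degrees, and with given edge-connectivities
  between all pairs of vertices. For instance $T^{(1)}_{6,6}=34/3$,
  and~\eqref{eq:torus} gives $35/6$ for $r=6$. This agrees with the
  fact that exactly $35$ cyclic permutations of six letters have a
  product with $(1\,2\,3\,4\,5\,6)$ made of four cycles.
\end{rem}

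\begin{rem}
  \label{rem:vertices}
  The paper~\cite{BGM22} also allows boundaries of length zero, which
  are marked vertices of weight $1$. They play no role in $f$.
  Theorem~\ref{thm:main} holds with $p$ such extra boundaries,
  represented by $p$ extra legs of length zero that are ignored
  in~\eqref{eq:mu}. Indeed, the trumpet decomposition remains
  valid~\cite[Theorem~2.7 and Corollary~2.8]{BGM24}, and so does the
  proof of Lemma~\ref{lem:trumpet}. Adjoin a variable $\epsilon$, give
  the weight $t/\hbar+\epsilon$ to vertices in the polygon rule, and
  add $\epsilon\,\partial_tF_L^{(0)}$ to the right-hand side
  of~\eqref{eq:q}. In $U$, include the terms with $j$ extra zero
  indices and $2g-2+m+j>0$, with the factor $(\hbar\epsilon)^j/j!$.
  The proof is then unchanged, and one extracts the coefficient of
  $\epsilon^p/p!$.
\end{rem}

\subsection{The hypothesis cannot be dropped}

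\begin{prop}
  \label{prop:sharp}
  Let $g=0$ and $n=4$, and let the four boundaries have the same
  length $\ell\geq2$. Let $b(\{i\})=\ell$ for all $i$, and let the
  values $b_j=b(\{1,j\})$, $j=2,3,4$, be odd integers between $3$ and
  $2\ell-1$. Then~\eqref{eq:main} holds if and only if $b$ is
  skew-supermodular.
\end{prop}

\begin{proof}
  Here~\eqref{eq:skew} means that $b_i+b_j\leq2\ell$ for $i\neq j$.
  Suppose that it fails, say $b_2+b_4\geq2\ell+2$. The three splits
  $\{1,j\}$ cross each other, and the singletons cross nothing. If $m$
  of the splits $\{1,j\}$ are violated, we therefore have
  \[
    \Psi_b(f)=(1-m)\prod_{i=1}^4\one[f(\{i\})\geq\ell].
  \]
  Thus $\Psi_b(f)\leq\one[f\geq b]$, with equality when $m\leq1$. In a
  stable tree with four legs of length $\ell$, at least two of the
  splits $\{1,j\}$ have $f=2\ell$, so $m\leq1$.
  Since~\eqref{eq:Psitransfer} holds for every $b$, the right-hand
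  side of~\eqref{eq:main} equals $T^{(0)}_{\ell,\ell,\ell,\ell}[\Psi_b]$.

  It suffices to find one map for which the inequality is strict. Let
  $p=(b_2-1)/2$. Join two vertices by four paths, so that the faces
  $\partial_1,\partial_2,\partial_3,\partial_4$ appear in cyclic
  order. Give the length $p$ to the paths between
  $\partial_2,\partial_3$ and between $\partial_4,\partial_1$, and the
  length $\ell-p$ to the other two. This map has no inner face and no
  vertex of degree one, so its boundaries are tight. It satisfies
  $f(\{i\})=\ell$ for all $i$, $f(\{1,2\})=2p<b_2$ and
  $f(\{1,4\})=2\ell-2p<b_4$. Hence $\Psi_b(f)<0$.
\end{proof}

\section{Summing the trees in the planar bipartite case}
\label{sec:closed}

We now prove Theorem~\ref{thm:closed}, by raising $s$ one unit at a
time. Throughout, $t_k=0$ for odd $k$, residues are taken at $u=1$,
and $D=u\,d/du$. Two power series $Y,\tilde Y$ in $u-1$ are said to
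form an \emph{$s$-pair} if
\begin{equation}
  \label{eq:pair}
  (D-s)Y=(D+s)\tilde Y\qquad\text{and}\qquad Y(1)=\tilde Y(1).
\end{equation}
The following lemma is proved in Appendix~\ref{app:poly}.

\begin{lem}
  \label{lem:poly}
  We have $\chi_{s,s}=u^s$ and $\chi_{s,a}(1)=1$. Both $(Z_s,Z_{s+1})$
  and, for $a>s$, $(\chi_{s,a},\chi_{s+1,a})$ are $s$-pairs. For
  $L\geq s$,
  \begin{equation}
    \label{eq:expand}
    \sum_{a=s}^L2a\binom{2L}{L-a}\chi_{s,a}(u)
    =\frac{(2L)!}{(L-s)!\,(L+s-1)!}\,u^L.
  \end{equation}
\end{lem}

Let $\tau^{[s]}_{a_1,\ldots,a_n}$ be the generating function considered
in Theorem~\ref{thm:closed}, divided by $R^{a_1+\cdots+a_n}$.
Introduce indeterminates $y_a$, and set
\[
  \FF_s=\sum_{n\geq3}\frac1{n!}\sum_{a_1,\ldots,a_n\geq s}
  \tau^{[s]}_{a_1,\ldots,a_n}\,y_{a_1}\cdots y_{a_n}.
\]
For a series $Y$ in $u-1$ whose coefficients lie in the ideal generated
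by the $y_a$, let
\[
  \GG_s(Y)=\sum_{n\geq3}\frac{(n-3)!}{n!}\Res\frac{Y^n}{Z_s^{n-2}}\,\frac{du}u.
\]
Theorem~\ref{thm:closed} states that
$\FF_s=\GG_s(\sum_{a\geq s}y_a\chi_{s,a})$.

\begin{lem}
  \label{lem:integral}
  Let $u_*$ be the unique root of $Y-Z_s$ that equals $1$ when all the
  $y_a$ vanish. Then
  $\GG_s(Y)=\frac12\int_1^{u_*}(Y-Z_s)^2\,du/u$.
\end{lem}

\begin{proof}
  The root exists and is unique because $Z_s(1)=0$ and $Z_s'(1)=R/R'$
  is invertible. Replace $Y$ by $\epsilon Y$. The right-hand side and
  its first derivative in $\epsilon$ vanish at $\epsilon=0$. Its
  second derivative is $\int_1^{u_*}Y^2du/u$, because
  $\epsilon Y-Z_s$ vanishes at $u_*$. By Lagrange inversion, this
  equals $\sum_{m\geq1}\frac{\epsilon^m}m\Res Y^{m+2}Z_s^{-m}du/u$. It
  remains to integrate twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
  For $s=1$ there is no constraint, and the statement is a rewriting
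  of a known result (see also~\cite[Section~2.4]{BGM24}). Indeed,
  Collet and Fusy~\cite[Theorem~1.1]{CF12} proved that, with
  $L=L_1+\cdots+L_n$,
  \[
    F^{(0)}_{2L_1,\ldots,2L_n}=\prod_{i=1}^n\frac{(2L_i)!}{L_i!\,(L_i-1)!}
    \cdot\frac{d^{n-3}}{dt^{n-3}}\big(R^{L-1}R'\big).
  \]
  We have $Z_1(u)=Z(Ru)$, and the substitution $u=R(t+\epsilon)/R(t)$
  turns $Z_1(u)$ into $\epsilon$. Hence the derivative equals
  $R^L(n-3)!\Res u^LZ_1^{2-n}du/u$. Expand each $u^{L_i}$
  by~\eqref{eq:expand}, and compare with~\eqref{eq:FT}, in which
  $A_{2L,2a}=\binom{2L}{L-a}R^{L-a}$ and $A_{2L,2a+1}=0$. By
  unitriangularity, this gives~\eqref{eq:closed} for $s=1$.

  Now apply Corollary~\ref{cor:planar} with all $r_{ij}=2s$. The
  lengths at each vertex of $G$ must have an even sum. As the legs are
  even and $G$ is a tree, all the edge lengths are even, say
  $k_e=2j_e$. So $\tau^{[s]}$ is a sum over trees, with a weight
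  $\tau^{[1]}$ per vertex and a weight $-2j_e$ per edge, where
  $1\leq j_e<s$. In the sum for $\tau^{[s+1]}$, cut the edges with
  $j_e=s$, and sum over the remaining subtrees. We find that
  $\FF_{s+1}$ is the generating function of trees with vertex weights
  $\tau^{[s]}$, in which every edge has index $s$ and weight $-2s$,
  and every leg has an index $a>s$ and weight $y_a$.

  Write $\FF_s(z)$ for $\FF_s$ evaluated at $y_s=z$. The trees planted
  on an edge are counted by the unique series $z$ without constant
  term such that
  \begin{equation}
    \label{eq:crit}
    z=-2s\,\FF_s'(z).
  \end{equation}
  The trees with a marked vertex are counted by $\FF_s(z)$, and those
  with a marked edge by $-z^2/(4s)$. A tree has one more vertex than
  it has edges, so
  \begin{equation}
    \label{eq:legendre}
    \FF_{s+1}=\FF_s(z)+\frac{z^2}{4s}.
  \end{equation}

  Assume that the theorem holds for $s$. Set
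  \[
    H=\sum_{a>s}y_a\chi_{s,a}-Z_s,\qquad
    \tilde H=\sum_{a>s}y_a\chi_{s+1,a}-Z_{s+1}.
  \]
  By Lemma~\ref{lem:poly}, these form an $s$-pair. Let $u_*$ be the
  root of $\tilde H$, let $z=-u_*^{-s}H(u_*)$, and let $H_z=H+zu^s$.
  Then $u_*$ is also the root of $H_z$. Since $(D-s)u^s=0$, the series
  $W=(H_z-\tilde H)/(2s)$ satisfies
  \[
    H_z=(D+s)W,\qquad\tilde H=(D-s)W,\qquad W(u_*)=0,\qquad W(1)=\frac z{2s}.
  \]
  The induction hypothesis and Lemma~\ref{lem:integral} give
  $\FF_s(z)=\frac12\int_1^{u_*}H_z^2\,du/u$ and
  \[
    \FF_s'(z)=\int_1^{u_*}H_z\,u^{s-1}du=\big[u^sW\big]_1^{u_*}=-\frac z{2s}.
  \]
  So this $z$ is the solution of~\eqref{eq:crit}. Moreover,
  \[
    \frac12\int_1^{u_*}\big(\tilde H^2-H_z^2\big)\frac{du}u
    =-2s\int_1^{u_*}W\,DW\,\frac{du}u=s\,W(1)^2=\frac{z^2}{4s}.
  \]
  By~\eqref{eq:legendre}, we get
  $\FF_{s+1}=\frac12\int_1^{u_*}\tilde H^2\,du/u$. By
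  Lemma~\ref{lem:integral}, this is the theorem for $s+1$.
\end{proof}

As a check, take $t=1$, no inner faces, $n=5$ and $a_i=s=2$. Then
$Z_2=1-1/u$, and~\eqref{eq:closed} equals $2\binom{12}2=132$. This is
$22\cdot5!/20$, where $22$ is the number of rooted simple
quadrangulations with five faces.

Combining Theorem~\ref{thm:closed} with~\eqref{eq:FT}
and~\eqref{eq:expand}, we obtain an extension of the Collet--Fusy
formula. We write $\lambda=\min_{i\neq j}\lambda_{ij}$.

\begin{cor}
  \label{cor:CF}
  For $n\geq3$, integers $L_1,\ldots,L_n\geq s\geq1$ and
  $L=L_1+\cdots+L_n$,
  \begin{equation}
    \label{eq:CF}
    F^{(0)}_{2L_1,\ldots,2L_n}[\lambda\geq2s]=
    \prod_{i=1}^n\frac{(2L_i)!}{(L_i-s)!\,(L_i+s-1)!}\cdot
    R^L\,(n-3)!\,\Res_{u=1}\frac{u^{L-1}\,du}{Z_s(u)^{n-2}}.
  \end{equation}
\end{cor}

\section{Limiting statistics of the shortest non-contractible cycle}
\label{sec:limit}

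In a planar map with boundaries, $\lambda$ is the length of the
shortest cycle that is not contractible in the punctured sphere. We
find its limit law in the regime of~\cite[Section~6.3]{BGM22}. Fix
$n\geq3$ and $\LL_1,\ldots,\LL_n>0$, and set
$\LL=\sum_i\LL_i$ and $\LL_{\mathrm{eff}}=(\sum_i\LL_i^{-1})^{-1}$. Let
\[
  h_0=e^{-\LL^2/2},\qquad
  h_p=\int_0^\infty\frac{y^{p-1}}{(p-1)!}\,e^{-(\LL+y)^2/2}\,dy\quad(p\geq1),
\]
\[
  \alpha(x)=\sum_{j\geq0}\frac{(-x)^j}{j!\,(j+1)!},\qquad
  \beta(x)=\sum_{j\geq0}\frac{(-x)^j}{j!\,(j+2)!},
\]
and
\begin{equation}
  \label{eq:Qn}
  \QQ_n(\theta)=\sum_{j=0}^{n-3}\binom{n-3+j}j\,h_{n-3+j}\;
  [x^{n-3-j}]\,\frac{e^{\LL x}\,\beta(\theta x)^j}{\alpha(\theta x)^{n-2+j}}.
\end{equation}

\begin{thm}
  \label{thm:limit}
  Consider a uniformly random planar quadrangulation with $N$ inner
  faces and $n$ rooted boundaries of lengths $2L_1,\ldots,2L_n$, where
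  the $L_i$ are integers with $L_i\sim\LL_i\sqrt{2N}$. For every
  $\sigma>0$,
  \begin{equation}
    \label{eq:limit}
    \mathbb P\left(\Big(\frac2N\Big)^{1/4}\frac\lambda2\geq\sigma\right)
    \underset{N\to\infty}{\longrightarrow}
    \frac{\QQ_n(\sigma^2/2)}{\QQ_n(0)}\,e^{-\sigma^2/(2\LL_{\mathrm{eff}})}.
  \end{equation}
  The polynomial $\QQ_n$ has degree exactly $n-3$. In particular, for
  $n\geq4$ the limit is not a Rayleigh law.
\end{thm}

For $n=3$, we recover the law found in~\cite{BGM22}. For $n=4$, the
identity $h_2+\LL h_1=h_0$ gives $\QQ_4(\theta)=h_0+h_1\theta$, so the
limiting tail is
\[
  \left(1+\frac{\sigma^2}2\,e^{\LL^2/2}\int_\LL^\infty e^{-y^2/2}dy\right)
  e^{-\sigma^2/(2\LL_{\mathrm{eff}})}.
\]

\begin{proof}
  Set $t=1$ and $t_k=0$ for $k\neq4$, and let $\eta=\sqrt{1-12t_4}$.
  Then $R=2/(1+\eta)$ and $Z'(Ry)=\eta y-(y-1)$. Put $u=1+w$, and
  insert the expansion
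  \[
    \mathsf P_{s-1}(1-2\xi)=\sum_{j\geq0}(-1)^jd_{s,j}\,\xi^j,\qquad
    d_{s,j}=\binom{s-1}j\binom{s-1+j}j,
  \]
  into~\eqref{eq:Zs}, with $\xi=(u-y)/u$. We find
  $Z_s=R\,(\eta\,\alpha_s(w)-\beta_s(w))$, where
  \[
    \beta_s(w)=\sum_{j\geq0}\frac{(-1)^jd_{s,j}\,w^{j+2}}{(j+1)(j+2)(1+w)^j},
    \qquad
    \alpha_s(w)=\beta_s(w)+\sum_{j\geq0}\frac{(-1)^jd_{s,j}\,w^{j+1}}{(j+1)(1+w)^j}.
  \]
  Since $\alpha_s=w+O(w^2)$ and $\beta_s=O(w^2)$, it follows that
  \begin{equation}
    \label{eq:resexp}
    R^L\Res_{u=1}\frac{u^{L-1}du}{Z_s^{n-2}}=
    \sum_{j=0}^{n-3}\binom{n-3+j}j\frac{R^{L+2-n}}{\eta^{n-2+j}}\,\rho_j,
    \qquad
    \rho_j=\Res_{w=0}\frac{(1+w)^{L-1}\beta_s^j}{\alpha_s^{n-2+j}}\,dw.
  \end{equation}
  The numbers $\rho_j$ do not depend on $t_4$.

  Let $\nu=\sqrt{2N}$, and let $s$ depend on $N$ in such a way that
  $s^2/\nu\to\theta\geq0$. Then $d_{s,j}\nu^{-j}\to\theta^j/j!^2$.
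  Coefficientwise in $x$, we therefore have
  $\nu\alpha_s(x/\nu)\to x\alpha(\theta x)$,
  $\nu^2\beta_s(x/\nu)\to x^2\beta(\theta x)$ and
  $(1+x/\nu)^{L-1}\to e^{\LL x}$. Hence
  \begin{equation}
    \label{eq:rho}
    \nu^{-(n-3-j)}\rho_j\longrightarrow
    [x^{n-3-j}]\,\frac{e^{\LL x}\beta(\theta x)^j}{\alpha(\theta x)^{n-2+j}}.
  \end{equation}

  Next we claim that, for fixed $p\geq0$ and $m\sim\LL\nu$,
  \begin{equation}
    \label{eq:coef}
    [t_4^N]\,R^m\eta^{-p-1}\sim\frac{12^N2^m}{\sqrt{\pi N}}\,\nu^p\,h_p.
  \end{equation}
  The series $R$ is the Catalan generating function at $3t_4$, so
  $[t_4^N]R^m\eta^{-1}=12^N2^m\pi_N(m)$ with
  $\pi_N(m)=2^{-2N-m}\binom{2N+m}N$. By Stirling's formula,
  $\pi_N(m)\sim e^{-m^2/(4N)}/\sqrt{\pi N}$ for $m=O(\nu)$, which
  settles the case $p=0$. For $p\geq1$ and small $t_4>0$, we have
  $\eta^{-p}=\sum_{i\geq p}\binom{i-1}{p-1}(R/2)^i$. All coefficients
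  being nonnegative, we get
  \[
    [t_4^N]\,R^m\eta^{-p-1}=12^N2^m\sum_{i\geq p}\binom{i-1}{p-1}\pi_N(m+i).
  \]
  For $m'\geq m$, the ratio
  $\pi_N(m'+1)/\pi_N(m')=1-\frac{m'+1}{2(N+m'+1)}$ is at most
  $1-c/\nu$, with $c>0$ independent of $N$. So~\eqref{eq:coef} follows
  by dominated convergence, with $i\approx y\nu$.

  By~\eqref{eq:rho} and~\eqref{eq:coef}, the coefficient of $t_4^N$
  in~\eqref{eq:resexp} is
  \[
    \frac{12^N2^{L+2-n}}{\sqrt{\pi N}}\,\nu^{2n-6}\big(\QQ_n(\theta)+o(1)\big).
  \]
  This applies to $s=\lceil\sigma(N/2)^{1/4}\rceil$, with
  $\theta=\sigma^2/2$. It also applies to $s=1$, with $\theta=0$, and
  $\QQ_n(0)>0$ because all terms of~\eqref{eq:Qn} are then positive.
  The ratio of the prefactors in~\eqref{eq:CF} for these two values of
  $s$ is
  \[
    \prod_{i=1}^n\prod_{j=1}^{s-1}\frac{L_i-j}{L_i+j}
    \longrightarrow e^{-\sigma^2/(2\LL_{\mathrm{eff}})}.
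  \]
  This proves~\eqref{eq:limit}.

  Finally, the $j$-th term of~\eqref{eq:Qn} has degree at most $n-3-j$
  in $\theta$. The coefficient of $\theta^{n-3}$ is thus
  $h_{n-3}[x^{n-3}]\alpha(x)^{2-n}$. It is positive, because
  $\alpha(x)=J_1(2\sqrt x)/\sqrt x=\prod_{k\geq1}(1-4x/j_{1,k}^2)$,
  where the $j_{1,k}$ are the positive zeros of the Bessel function
  $J_1$. A Rayleigh tail is an exponential function of $\sigma^2$, and
  a nonconstant polynomial is not an exponential.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We have counted maps with tight boundaries in every topology, with a
control on the separating girth of each pair of boundaries. Three
questions remain open.

The first is to prescribe the whole cut function.
Proposition~\ref{prop:sharp} shows that this requires a different
formula, and the general problem is unlikely to have a simple answer.
Indeed, without inner faces, $f(\{i\})+f(\{j\})-f(\{i,j\})$ is twice
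the number of edges between $\partial_i$ and $\partial_j$. Prescribing
$f$ then amounts to counting the embeddings of a given graph in a
given surface. The planar case with four boundaries might still be
tractable.

The second concerns positive genus. Our constraints bear on cuts, so
they do not control the length of a single non-separating cycle. The
analog of Theorem~\ref{thm:limit} for the shortest non-contractible
cycle on a torus lies outside our method.

The third is to find a bijective proof of Theorem~\ref{thm:closed}.
For $n=3$, one is provided by the diangles and triangles
of~\cite{BGM22}. It would be interesting to know whether these pieces
can be assembled, for general $n$, into a formula free of signs.

\appendix

\section{Identities for Jacobi and Legendre polynomials}
\label{app:poly}

We prove Lemma~\ref{lem:poly}. The $\chi_{s,a}$ are Jacobi polynomials
up to a factor $u^s$. Expanding $(u-1)^{a-s}$ shows that they satisfy
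the Rodrigues formula
\[
  \chi_{s,a}(u)=\frac{u^{1-s}}{(a-s)!}\,\frac{d^{a-s}}{du^{a-s}}
  \big(u^{a+s-1}(u-1)^{a-s}\big).
\]
This gives $\chi_{s,s}=u^s$ and $\chi_{s,a}(1)=1$. For $a>s$, the
relation $(D-s)\chi_{s,a}=(D+s)\chi_{s+1,a}$ is read off the
coefficients in~\eqref{eq:chi}, since $Du^L=Lu^L$.

For $L\geq s$, integrating $a-s$ times by parts gives
\[
  \int_0^1u^L\chi_{s,a}(u)\,\frac{du}u=
  \frac{(L-s)!\,(L+s-1)!}{(L-a)!\,(L+a)!},
\]
where the right-hand side is zero if $L<a$. For fixed $s$, the
$\chi_{s,a}$ are thus orthogonal for the measure $du/u$ on $[0,1]$.
The leading coefficient of $\chi_{s,a}$ is
$\frac{(2a-1)!}{(a-s)!(a+s-1)!}$, so its squared norm is $1/(2a)$.
Expanding $u^L$ in the basis $\chi_{s,s},\ldots,\chi_{s,L}$
yields~\eqref{eq:expand}.

Lastly, let
\[
  \kappa_s(u)=\mathsf P_{s-1}\Big(\frac2u-1\Big)
  =\sum_{j=0}^{s-1}\frac{(-1)^{s-1-j}\,(s-1+j)!}{j!^2\,(s-1-j)!}\,u^{-j}.
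\]
We have $\kappa_s(1)=1$, and comparing coefficients shows that
$(D-s)\kappa_s=(D+s)\kappa_{s+1}$. By~\eqref{eq:Zs},
$Z_s(u)=\int_1^u\kappa_s(u/y)Z_1'(y)\,dy$. When we apply $D$, the
boundary term is $uZ_1'(u)$ for every $s$. Hence
$(D-s)Z_s=(D+s)Z_{s+1}$. Both series vanish at $u=1$, so they form an
$s$-pair. \qed

\begin{thebibliography}{BGMa24}

\bibitem[BF12]{BF12}
O.~Bernardi and \'E.~Fusy.
Unified bijections for maps with prescribed degrees and girth.
\emph{J. Combin. Theory Ser. A}, 119:1351--1387, 2012.

\bibitem[BG14a]{BG14a}
J.~Bouttier and E.~Guitter.
On irreducible maps and slices.
\emph{Combin. Probab. Comput.}, 23, 2014. arXiv:1303.3728.

\bibitem[BG14b]{BG14b}
J.~Bouttier and E.~Guitter.
A note on irreducible maps with several boundaries.
\emph{Electron. J. Combin.}, 21, 2014. arXiv:1305.4816.

\bibitem[BGM22]{BGM22}
J.~Bouttier, E.~Guitter and G.~Miermont.
Bijective enumeration of planar bipartite maps with three tight
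boundaries, or how to slice pairs of pants.
\emph{Ann. H. Lebesgue}, 5:1035--1110, 2022. arXiv:2104.10084.

\bibitem[BGM24]{BGM24}
J.~Bouttier, E.~Guitter and G.~Miermont.
Enumeration of maps with tight boundaries and the Zhukovsky
transformation. arXiv:2406.13528, 2024.

\bibitem[BGMa24]{BGMa24}
J.~Bouttier, E.~Guitter and H.~Manet.
Enumeration of planar bipartite tight irreducible maps.
arXiv:2410.08802, 2024.

\bibitem[BL25]{BL25}
T.~Budd and T.~Lions.
The tight length spectrum of large-genus random hyperbolic surfaces
with many cusps. arXiv:2506.02611, 2025.

\bibitem[BoGM26]{BoGM26}
G.~Borot, A.~Giacchetto and L.~Merkens.
A bijective topological recursion for maps. arXiv:2608.00117, 2026.

\bibitem[Bud22]{Bud22}
T.~Budd.
On polynomials counting essentially irreducible maps.
\emph{Electron. J. Combin.}, 29, 2022.

\bibitem[CD79]{CD79}
M.~Combescure and F.~Dunlop.
$n$-particle-irreducible functions in Euclidean quantum field theory.
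\emph{Ann. Physics}, 122, 1979.

\bibitem[CF12]{CF12}
G.~Collet and \'E.~Fusy.
A simple formula for the series of bipartite and quasi-bipartite maps
with boundaries.
In \emph{FPSAC 2012}, DMTCS Proc. AR, pages 607--618, 2012.
arXiv:1205.5215.

\bibitem[CFR85]{CFR85}
A.~Cooper, J.~Feldman and L.~Rosen.
Legendre transforms and $r$-particle irreducibility in quantum field
theory: the formalism for fermions.
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 43:29--106, 1985.

\bibitem[Eyn16]{Eyn16}
B.~Eynard.
\emph{Counting Surfaces}.
Progress in Mathematical Physics 70, Birkh\"auser, 2016.

\bibitem[GH61]{GH61}
R.~E. Gomory and T.~C. Hu.
Multi-terminal network flows.
\emph{J. Soc. Indust. Appl. Math.}, 9:551--570, 1961.

\bibitem[Jai01]{Jai01}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network
problem.
\emph{Combinatorica}, 21:39--60, 2001.

\bibitem[JS80]{JS80}
A.~Jevicki and B.~Sakita.
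The quantum collective field method and its application to the planar
limit.
\emph{Nuclear Phys. B}, 165:511--527, 1980.

\bibitem[Mir07]{Mir07}
M.~Mirzakhani.
Simple geodesics and Weil--Petersson volumes of moduli spaces of
bordered Riemann surfaces.
\emph{Invent. Math.}, 167:179--222, 2007.

\bibitem[Nor10]{Nor10}
P.~Norbury.
Counting lattice points in the moduli space of curves.
\emph{Math. Res. Lett.}, 17:467--481, 2010.

\end{thebibliography}

\end{document}
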